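\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the nonlinear massless limit of massive conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Working with the full field equations of massive conformal gravity coupled to Higgs and fermion fields, we show that every smooth globally hyperbolic solution of the massless theory is a limit, on compact regions, of exact massive solutions. In this sense the theory has no vDVZ discontinuity at any field strength. For closed universes, and for isolated systems with fixed exterior data, the best rate of convergence is $m^2$ if certain conformal Killing charges vanish, and $m$ otherwise.
\end{abstract}


\section{Introduction}


Massive conformal gravity (MCG) \cite{Faria1} is a conformally invariant version of Einstein-Weyl gravity. Like other fourth order theories, it propagates a spin-$2$ ghost of mass $m$ in addition to the graviton \cite{Stelle}. One must therefore ask whether its predictions approach those of the massless theory when $m\to0$. In the Fierz-Pauli theory they do not, which is the van Dam-Veltman-Zakharov (vDVZ) discontinuity \cite{vDV,Z}.

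Faria \cite{Faria2} found that MCG linearized about flat spacetime has no such discontinuity, because its scalar and vector modes decouple from a conserved traceless source. The relation to the Newtonian singularity was discussed in \cite{Faria2,Myung}. Beyond the linear theory, Hinterbichler and Saravani \cite{HS} showed with St\"uckelberg fields that the action of four-dimensional quadratic gravity has a regular massless limit, without strong coupling. Buoninfante \cite{Buon} obtained a regular limit also with a positive cosmological constant, in which case the ghost becomes partially massless.

These results concern the action, and a regular limit of the action does not imply that the massless solutions are limits of massive ones. The initial data obey constraints, and near a solution with symmetries the perturbed constraints can be obstructed. In general relativity this is known as linearization instability \cite{BD,Moncrief,FMM}. We will see that such an obstruction is present in MCG already for the scalar waves that decouple in \cite{Faria2}.

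In this paper we prove continuity for exact solutions, with no assumption of symmetry or of weak fields on the massless solution. We find all the obstructions and show that ghost waves with amplitude of order $m$ always remove them. Sect.~\ref{sec2} gives the field equations and Sect.~\ref{sec3} their constraints. In Sect.~\ref{sec4} we identify the obstructions, and in Sect.~\ref{sec5} we construct the waves that cancel them. The main result is obtained in Sect.~\ref{sec6} and applied in Sect.~\ref{sec7}. Sect.~\ref{sec8} discusses its scope. The evolution problem is treated in Appendix~\ref{app}.


\section{Massive conformal gravity}
\label{sec2}


We start from the action\footnote{We use $c=\hbar=1$, the signature $(-,+,+,+)$, and $R_{\mu\nu}=R^{\alpha}{}_{\mu\alpha\nu}$.}
\begin{equation}
S_{\rm tot}=\frac{1}{k^2}\int d^4x\sqrt{-g}\Big[\varphi^2R+6\partial^\mu\varphi\partial_\mu\varphi-2\Lambda\varphi^4-\frac{1}{2m^2}C^{\alpha\beta\mu\nu}C_{\alpha\beta\mu\nu}\Big]+S_{\rm mat},
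\label{action}
\end{equation}
where $\varphi$ is the dilaton, $C_{\alpha\beta\mu\nu}$ is the Weyl tensor, and
\begin{equation}
S_{\rm mat}=-\int d^4x\sqrt{-g}\Big[\frac12\partial^\mu S\partial_\mu S+\frac{1}{12}RS^2+\frac{\lambda}{4!}S^4+{\rm Re}\,\overline\psi(\gamma^\mu\nabla_\mu+\mu S)\psi\Big].
\end{equation}
Here $S$ is a real Higgs field and $\psi$ is a classical commuting Dirac field, with $\{\gamma^\mu,\gamma^\nu\}=2g^{\mu\nu}$ and $\overline\psi=i\psi^\dagger\gamma^0$. The model of \cite{Faria2} has $\Lambda=0$. We write $\Psi=(S,\psi)$ and $\Phi=(g,\varphi,\Psi)$.

To specify the limit we set
\begin{equation}
\tfrac12k^2m^2=\kappa_0+\kappa_1m^2
\end{equation}
with $\kappa_0$ and $\kappa_1$ fixed. The choice $\kappa_0=0$ keeps $k$ fixed, as in \cite{Faria2,HS}. The choice $\kappa_1=0$ keeps the coefficient of the Weyl term fixed. The metric field equation is then
\begin{equation}
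\mathcal E_{\mu\nu}=m^2J_{\mu\nu},\qquad
\mathcal E_{\mu\nu}=W_{\mu\nu}+\kappa_0T_{\mu\nu},\qquad
J_{\mu\nu}=\Theta_{\mu\nu}-\kappa_1T_{\mu\nu},
\label{field}
\end{equation}
where $T^{\mu\nu}=(2/\sqrt{-g})\,\delta S_{\rm mat}/\delta g_{\mu\nu}$,
\begin{equation}
W_{\mu\nu}=2\nabla^\alpha\nabla^\beta C_{\mu\alpha\nu\beta}+R^{\alpha\beta}C_{\mu\alpha\nu\beta}
\end{equation}
is the Bach tensor, and
\begin{equation}
\Theta_{\mu\nu}=\varphi^2G_{\mu\nu}+6\partial_\mu\varphi\partial_\nu\varphi-3g_{\mu\nu}(\partial\varphi)^2+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\varphi^2+\Lambda\varphi^4g_{\mu\nu}.
\label{theta}
\end{equation}
The other fields obey
\begin{equation}
\begin{gathered}
\big(\Box-\tfrac16R\big)\varphi=-\tfrac23\Lambda\varphi^3,\qquad
\big(\Box-\tfrac16R\big)S=\tfrac16\lambda S^3+\mu\overline\psi\psi,\\
(\gamma^\mu\nabla_\mu+\mu S)\psi=0.
\end{gathered}
\label{matter}
\end{equation}
The tensor $W_{\mu\nu}$ is identically traceless and conserved. The same holds for $\Theta_{\mu\nu}$ and $T_{\mu\nu}$ when (\ref{matter}) is satisfied.

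The massless theory is (\ref{field}) and (\ref{matter}) with $m=0$. It is conformal gravity with matter coupling $\kappa_0$, together with a dilaton that acts on no other field. Any $C^4$ limit of massive solutions clearly solves it, so our problem is the converse.

A vector field $\xi$ generates a diffeomorphism, which we combine with a conformal transformation to get
\begin{equation}
\begin{gathered}
\delta_\xi g_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}-\tfrac12g_{\mu\nu}\nabla\!\cdot\xi,\\
\delta_\xi S=\mathcal L_\xi S+\tfrac14(\nabla\!\cdot\xi)S,\qquad
\delta_\xi\psi=\mathcal L_\xi\psi+\tfrac38(\nabla\!\cdot\xi)\psi,
\end{gathered}
\end{equation}
where $\mathcal L_\xi\psi$ is the spinor Lie derivative \cite{Kosmann}. Let $\mathcal M=(-g)^{-1/2}\delta S_{\rm mat}/\delta\Psi$. The invariance of the Weyl and matter actions gives
\begin{equation}
\int d^4x\sqrt{-g}\,\big[\tfrac12\mathcal E^{\mu\nu}\delta_\xi g_{\mu\nu}+\kappa_0\,\mathcal M\cdot\delta_\xi\Psi\big]=0
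\label{noether}
\end{equation}
for arbitrary fields and compactly supported $\xi$.

From now on $\Phi_0=(g_0,\varphi_0,\Psi_0)$ is a smooth globally hyperbolic solution of the massless theory, and $\Sigma$ is a connected smooth spacelike Cauchy surface. Spinors of a nearby metric $g$ are referred to the tetrad obtained by applying $(g_0^{-1}g)^{-1/2}$ to a tetrad of $g_0$.


\section{The constraints}
\label{sec3}


Let $n$ be the unit normal of $\Sigma$, $h_{ij}$ the induced metric, $D$ its connection, and $K_{ij}=\nabla_in_j$. An index $n$ denotes contraction with the normal. In terms of $P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$ and $A_{\mu\nu\rho}=\nabla^\alpha C_{\alpha\mu\nu\rho}$ we have
\begin{equation}
\tfrac12W_{\mu\nu}=\nabla^\alpha A_{\nu\alpha\mu}+P^{\alpha\beta}C_{\mu\alpha\nu\beta}.
\label{bach}
\end{equation}
We define
\begin{equation}
E_{ij}=C_{ninj},\qquad Y_{ij}=A_{(ij)n},\qquad M_{lij}=C_{nlij},
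\end{equation}
all of which are traceless. The initial data are $h,K,E,Y$, the fields $\varphi,S,\psi$ on $\Sigma$, and the normal derivatives of $\varphi$ and $S$.

The Gauss equation says that $P_{ij}$ equals $\mathcal G_{ij}-E_{ij}$ up to a multiple of $h_{ij}$, where
\begin{equation}
\mathcal G_{ij}={}^{(3)}\!R_{ij}+K^l{}_lK_{ij}-K_{il}K^l{}_j .
\end{equation}
The Codazzi equation gives
\begin{equation}
\begin{gathered}
p_i\equiv P_{ni}=\tfrac12\big(D^lK_{il}-D_iK^l{}_l\big),\\
M_{lij}=D_jK_{il}-D_iK_{jl}-h_{lj}p_i+h_{li}p_j .
\end{gathered}
\label{codazzi}
\end{equation}
For tangent vectors $e_j$ we have $\nabla_ie_j=D_ie_j+K_{ij}n$. Using this in the definition of $A_{\mu\nu\rho}$, we find
\begin{equation}
\begin{gathered}
A_{njn}=D^lE_{lj}+K^{lp}M_{ljp},\\
A_{nij}=-D^lM_{lij}+K_i{}^lE_{lj}-K_j{}^lE_{li}.
\end{gathered}
\end{equation}
The cyclic identity gives $A_{ijn}=Y_{ij}-\frac12A_{nij}$. Since $A_{\nu\alpha\mu}$ is antisymmetric in its last two indices, only tangential derivatives of it survive when (\ref{bach}) is contracted with $n^\mu$. The same rule then gives
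\begin{align}
\tfrac12W_{nn}&=D^jA_{njn}-K^{ij}Y_{ij}+(\mathcal G^{ij}-E^{ij})E_{ij},
\label{ham}\\
\tfrac12W_{ni}&=D^j\big(Y_{ij}-\tfrac12A_{nij}\big)-K_i{}^jA_{njn}+(\mathcal G^{jk}-E^{jk})M_{jik}+p^jE_{ij}.
\label{mom}
\end{align}
Hamiltonian forms of these constraints can be found in \cite{KOT,KN}.

The components $\Theta_{n\mu}$ and $T_{n\mu}$ contain curvature only through $G_{n\mu}$, and they contain no second normal derivatives of the scalars. Once $\nabla_n\psi$ is eliminated with the Dirac equation, they are functions of the data and of at most two of their spatial derivatives. They do not depend on $E$ or $Y$, and their only terms nonlinear in $K$ are quadratic and undifferentiated.

Following the localized method of \cite{Corvino,CD}, we change the data only in a connected open set $\Omega\subset\Sigma$ with compact closure and smooth boundary. If $\Sigma$ is compact we allow $\Omega=\Sigma$. Let $H^d_0$ be the Sobolev space of order $d$ of fields supported in $\overline\Omega$. We fix an integer $r\geq4$, put $s=r+6$, and take the change $z$ of the data in the space $\mathcal Z$ given by
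\begin{equation}
\delta h\in H_0^{s+4},\qquad a=\delta K\in H_0^{s+3},\qquad e\in H_0^{s+2},\qquad y\in H_0^{s+1},
\end{equation}
with the changes of the scalar and spinor data in $H_0^{s+2}$. Here $e$ and $y$ are traceless for $h_0$, and the new $E$ and $Y$ are the $h$-traceless parts of $E_0+e$ and $Y_0+y$.

The normal components of (\ref{field}) become
\begin{equation}
\mathcal C(z)=m^2\mathcal J(z),\qquad \mathcal C=(\mathcal E_{nn},\mathcal E_{ni}),\qquad\mathcal J=(J_{nn},J_{ni}).
\label{constraint}
\end{equation}
Since $\mathcal C(0)=0$ and $H^s$ is an algebra, $\mathcal C$ is a smooth map from a neighborhood of $0$ in $\mathcal Z$ to $H_0^s$. The same is true of $\mathcal J$ if
\begin{equation}
J_{n\mu}[\Phi_0]=0\quad\text{on }\Sigma\setminus\Omega .
\label{conf}
\end{equation}
This condition is empty for a closed universe with $\Omega=\Sigma$. It also holds for an isolated system whose exterior is an Einstein vacuum.

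It is enough to solve (\ref{constraint}). Indeed, let $U$ be a compact set of spacetime, and let $\Sigma_U$ be the compact set of points of $\Sigma$ that are causally related to $U$. Suppose that $z$ and $m$ are small and that (\ref{constraint}) holds on a fixed neighborhood of $\Sigma_U$. We show in Appendix~\ref{app} that the data then evolve into an exact solution $\Phi_m$ on a neighborhood of $U$, with
\begin{equation}
\|\Phi_m-\Phi_0\|_{C^r(U)}\leq C\big(\|z\|_{\mathcal Z}+m^2\big).
\label{stab}
\end{equation}
Here and below the constants do not depend on $m$.


\section{The obstructions}
\label{sec4}


Let $L$ be the derivative of $\mathcal C$ at $z=0$. We pair $f=(f_n,f_i)$ with a vector field $\eta=Nn+X$ along $\Omega$ by
\begin{equation}
\langle f,\eta\rangle=\int_\Omega d^3x\sqrt{h_0}\,\big(Nf_n+X^if_i\big).
\end{equation}
The obstructions to solving $Lz=f$ form the space $\mathfrak s$ of those $\eta\in H^{-s}(\Omega)$ that annihilate the range of $L$.

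Let $L_1$ be the restriction of $L$ to the variables $(e,y)$. From (\ref{ham}) and (\ref{mom}),
\begin{equation}
\tfrac12L_1(e,y)=\big(D^iD^je_{ij}-K^{ij}y_{ij}+\ldots,\ D^jy_{ij}+\ldots\big),
\label{L1}
\end{equation}
where the dots are of order zero in $e$ in the first entry, and of order at most one in $e$ in the second. Write $\mathcal AN$ and $\mathcal BX$ for the traceless parts of $D_iD_jN$ and $D_{(i}X_{j)}$. The two components of the adjoint are
\begin{equation}
\tfrac12(L_1^*\eta)_e=\mathcal AN+\ast N+\ast X+\ast DX,\qquad
\tfrac12(L_1^*\eta)_y=-\mathcal BX+\ast N,
\end{equation}
where $\ast$ stands for a linear map with smooth coefficients.

In flat space $\partial^j(\mathcal AN)_{ij}=\frac23\partial_i\Delta N$, so $\partial^3N$ is determined by $\partial\mathcal AN$. Similarly, write $\partial_{(i}X_{j)}=(\mathcal BX)_{ij}+\phi\delta_{ij}$. The linearized Ricci tensor of the left side vanishes, and that of $\phi\delta_{ij}$ is $-\frac12(\partial_i\partial_j\phi+\delta_{ij}\Delta\phi)$. Hence $\partial^2\phi$ is determined by $\partial^2\mathcal BX$. So is $\partial^3X$, because
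\[
\partial_i\partial_jX_k=\partial_i\partial_{(j}X_{k)}+\partial_j\partial_{(i}X_{k)}-\partial_k\partial_{(i}X_{j)} .
\]
Curvature adds only lower order terms to these classical identities, and we obtain
\begin{equation}
D^3\eta=\ast D(L_1^*\eta)_e+\ast D^2(L_1^*\eta)_y+\ast\eta+\ast D\eta+\ast D^2\eta .
\label{finite}
\end{equation}

We now use the Lions-Ne\v{c}as lemma \cite{AG}. For any integer $d$, it says that if $f$ and $Df$ are in $H^{d-1}(\Omega)$, then $f\in H^d(\Omega)$ and $\|f\|_d\leq C(\|Df\|_{d-1}+\|f\|_{d-1})$. Applying it three times and using (\ref{finite}), we find
\begin{equation}
\|\eta\|_d\leq C\big(\|(L_1^*\eta)_e\|_{d-2}+\|(L_1^*\eta)_y\|_{d-1}+\|\eta\|_{d-1}\big).
\label{korn}
\end{equation}
The inclusion $H^d(\Omega)\subset H^{d-1}(\Omega)$ is compact. For $d=-s$, (\ref{korn}) therefore shows that $L_1^*$ has closed range and a finite-dimensional kernel. Thus $L_1$ has closed range of finite codimension in $H_0^s$, and so does $L$, whose range contains that of $L_1$.

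Raising $d$ step by step shows that the elements of $\mathfrak s$ are smooth on $\overline\Omega$. Moreover, when $L_1^*\eta=0$, (\ref{finite}) is a linear ordinary differential equation for $(\eta,D\eta,D^2\eta)$ along any curve. It follows that a nonzero element of $\mathfrak s$ cannot vanish on an open set. It also follows that every smooth solution of $L^*\eta=0$ in $\Omega$ is bounded, and so belongs to $\mathfrak s$.

It remains to identify $\mathfrak s$, as Moncrief did in general relativity \cite{Moncrief}. Let $\mathcal D$ be the domain of dependence of $\Omega$, which is globally hyperbolic, and let $\mathcal D^-$ be its part to the past of $\Omega$. We call a vector field $\xi$ on $\mathcal D$ a \emph{symmetry} if
\begin{equation}
\delta_\xi g_0=0,\qquad\kappa_0\,\delta_\xi\Psi_0=0 .
\end{equation}
A symmetry is a conformal Killing field, and it need not preserve the dilaton.

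Call a field on $\mathcal D$ retarded if it is supported in the causal future of a compact set. Let $u$ be a smooth retarded perturbation of $(g_0,\Psi_0)$ such that $\mathcal M'[u]=0$ near $\Omega$, where a prime denotes linearization. Its data $z_u$ have compact support in $\Omega$, and $\mathcal E'[u]_{n\mu}=(Lz_u)_\mu$. We linearize (\ref{noether}), replace $\xi$ by $\chi\xi$, and let $\chi$ tend to the characteristic function of $\mathcal D^-$. For any vector field $\xi$ this gives
\begin{equation}
\langle Lz_u,\xi\rangle=-\int_{\mathcal D^-}d^4x\sqrt{-g_0}\,\big[\tfrac12\mathcal E'[u]\cdot\delta_\xi g_0+\kappa_0\,\mathcal M'[u]\cdot\delta_\xi\Psi_0\big].
\label{green}
\end{equation}
Every smooth $z$ with compact support in $\Omega$ is of the form $z_u$. To see this, extend the metric perturbation with compact support, solve the linearized matter equations, and cut the solution off in the past. Hence every symmetry restricts to an element of $\mathfrak s$.

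Conversely, let $\eta\in\mathfrak s$ and choose a unit timelike vector field $\tau$. We extend $\eta$ to a vector field $\xi$ on $\mathcal D$ by solving $\tau^\mu(\delta_\xi g_0)_{\mu\nu}=0$. In an orthonormal frame with $e_0=\tau$, the principal part of this system is
\begin{equation}
\tfrac12\big(3\partial_0\xi_0+\partial_i\xi_i\big),\qquad\partial_0\xi_i+\partial_i\xi_0 .
\label{sound}
\end{equation}
After doubling the first equation, the system is symmetric hyperbolic with speeds $0$ and $1/\sqrt3$. It thus has a solution on all of $\mathcal D$ \cite{Bar}.

Take a traceless symmetric test tensor $b_{\mu\nu}$ supported in the interior of $\mathcal D^-$, and set
\begin{equation}
f_{\mu\nu}=b_{\mu\nu}+2\tau_{(\mu}V_{\nu)}-\tfrac12(g_0)_{\mu\nu}\,\tau\cdot V .
\end{equation}
The equation $\nabla^\mu f_{\mu\nu}=0$ is the adjoint of the system (\ref{sound}), with a compactly supported source. It therefore has a retarded solution $V$. The tensor $f_{\mu\nu}$ is then retarded, traceless and conserved. By Appendix~\ref{app}, there is a retarded $u$ with $\mathcal E'[u]=f$ and $\mathcal M'[u]=0$.

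For this $u$ the left side of (\ref{green}) vanishes, and the terms containing $V$ drop out by the definition of $\xi$. We are left with $\int b\cdot\delta_\xi g_0=0$ for every $b$, so $\delta_\xi g_0=0$ in $\mathcal D^-$. Next we leave the metric unperturbed and take the retarded solution of $\mathcal M'[u]=j$, where $j$ is any test source in the interior of $\mathcal D^-$. Then (\ref{green}) gives $\kappa_0\delta_\xi\Psi_0=0$ in $\mathcal D^-$. Reversing the time orientation gives both conclusions to the future of $\Omega$.

We have thus shown that \emph{$Lz=f$ is solvable if and only if $f$ annihilates $\mathfrak s$, and $\mathfrak s$ consists of the restrictions of the symmetries to $\Omega$.} The obstruction to solving (\ref{constraint}) at first order in $m^2$ is the element $q\in\mathfrak s^*$ given by the charges
\begin{equation}
q(\xi)=\int_\Omega d^3x\sqrt{h_0}\;J_{\mu\nu}[\Phi_0]\,n^\mu\xi^\nu .
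\label{charge}
\end{equation}


\section{The ghost waves}
\label{sec5}


When $q\neq0$, the charges must be balanced by the nonlinear terms of $\mathcal C$. Let $\mathcal C^{(2)}$ be the quadratic term in the Taylor series of $\mathcal C$, and define a quadratic map $Q$ with values in $\mathfrak s^*$ by
\begin{equation}
Q(z)(\eta)=\langle\mathcal C^{(2)}(z),\eta\rangle .
\end{equation}
We look for a \emph{regular zero} of $Q$ on $\ker L$, that is, a point of $\ker L$ at which $Q$ vanishes and its derivative along $\ker L$ is surjective. Regular zeros are a standard tool for proving that a degenerate map is open \cite{AS}. We will build one from short waves, whose averaged stress was studied by Isaacson \cite{Isaacson}. Quadratic terms have also been used to adjust charges in the gluing of Einstein initial data \cite{CR,MOT}, where the charges must satisfy a positivity condition. No such condition will appear here.

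Let only $(a,e,y)$ be nonzero, and write $M[a]$ and $p[a]$ for (\ref{codazzi}) with $K$ replaced by $a$. The quadratic parts of (\ref{ham}) and (\ref{mom}) are
\begin{align}
\tfrac12\mathcal C^{(2)}_n&=D^j\big(a^{lp}M_{ljp}[a]\big)-a^{ij}y_{ij}-e^{ij}e_{ij}+\ldots,\\
\tfrac12\mathcal C^{(2)}_i&=-\tfrac12D^j\big(a_i{}^le_{lj}-a_j{}^le_{li}\big)-a_i{}^jD^le_{lj}-e^{jk}M_{jik}[a]+p^j[a]e_{ij}+\ldots .
\end{align}
The dots, which include the matter terms, are products of $a$ with $a$, $Da$ or $e$. We introduce the weak norm $|z|=\|a\|_1+\|e\|_0+\|y\|_{-1}$ and move the total derivatives onto $\eta$. This gives
\begin{align}
Q(z)(\eta)=2\int_\Omega\Big[&-N\big(a^{ij}y_{ij}+e^{ij}e_{ij}\big)-X^ie^{jk}M_{jik}[a]\nonumber\\
&+X^i\big(p^j[a]e_{ij}-a_i{}^jD^le_{lj}\big)\Big]+O\big(\|a\|_0|z|\big).
\label{Q}
\end{align}
After one more integration by parts in the last term of the integrand, we see that the bilinear form of $Q$ is continuous in the weak norm.

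Consider a small coordinate ball with closure in $\Omega$. Let $x$ be one of its coordinates and $\chi$ a test function in the ball. Choose a smooth traceless symmetric tensor $\epsilon_{ij}$ with $\epsilon^{ij}\epsilon_{ij}=1$ and $\epsilon^{ij}\partial_jx=0$. For real numbers $\alpha,\beta,\gamma$ and a large frequency $\omega$, we define the wave packet $z_\omega$ by
\begin{equation}
a=\frac{\alpha}{\omega}\,\chi\epsilon\sin\omega x,\qquad
e=\beta\,\chi\epsilon\cos\omega x,\qquad
y=\gamma\omega\,\chi\epsilon\sin\omega x .
\end{equation}
Its weak norm is bounded. Transversality gives $p[a]=O(\omega^{-1})$, $D^le_{lj}=O(1)$, and
\begin{equation}
-e^{jk}M_{jik}[a]=\alpha\beta\chi^2\cos^2(\omega x)\,\partial_ix+O(\omega^{-1}).
\end{equation}
Inserting these into (\ref{Q}), we obtain
\begin{equation}
\lim_{\omega\to\infty}Q(z_\omega)(\eta)=\int_\Omega\chi^2\big[\alpha\beta\,X^i\partial_ix-(\alpha\gamma+\beta^2)N\big].
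\label{avg}
\end{equation}
The energy and the momentum of a packet can thus be chosen independently and with either sign. The reason is the term $K^{ij}Y_{ij}$ of (\ref{ham}), which is linear in the third time derivative of the metric and is responsible for the ghost.

We must now correct the packet so that it lies in $\ker L$. The only terms of $Lz_\omega$ that could be of order $\omega^2$ are $D^iD^je_{ij}$, $D^jy_{ij}$ and $D^jD^lM_{lij}[a]$. Their leading parts vanish by transversality. Hence $Lz_\omega$ is a finite sum of fixed test fields multiplied by $\omega^de^{\pm i\omega x}$ with $d\leq1$, and
\begin{equation}
\|Lz_\omega\|_{-2}=O(\omega^{-1}).
\label{res}
\end{equation}

Put $\iota(\phi,w)=(\mathcal A\phi,\mathcal Bw)$ for a function $\phi$ and a vector field $w$. By (\ref{L1}), the operator $\frac12L_1\iota$ has order four in $\phi$ and order two in $w$, with the diagonal principal part
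\begin{equation}
\big(\tfrac23\Delta^2\phi,\ \tfrac12\Delta w_i+\tfrac16D_iD^jw_j\big).
\end{equation}
It is elliptic, so it has a parametrix $G$ with $L_1\iota G=1-\mathcal R$, where $\mathcal R$ is smoothing. We choose the kernels so close to the diagonal that fields supported in the ball are mapped to fields with compact support in $\Omega$. Since $\iota G$ maps $H^{-2}$ to $H^0\times H^{-1}$, (\ref{res}) shows that
\begin{equation}
\tilde z_\omega=z_\omega-\iota GLz_\omega
\end{equation}
satisfies $|\tilde z_\omega-z_\omega|\to0$.

The remainder $L\tilde z_\omega=\mathcal RLz_\omega$ decays faster than any power of $\omega$ in $H_0^s$. Because the range of $L$ is closed, a bounded right inverse on this range removes the remainder by a correction that decays equally fast in $\mathcal Z$. The norm $\|\tilde z_\omega\|_{\mathcal Z}$ grows only polynomially, so this correction does not affect the limit of $Q$. We have obtained elements of $\ker L$, linear in $(\alpha,\beta,\gamma)$, for which (\ref{avg}) still holds. The argument applies equally to a sum of packets in disjoint balls, and the limits (\ref{avg}) then add.

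We choose disjoint closed balls, labeled by $I$, so that the functionals
\begin{equation}
\eta\mapsto\int_\Omega\chi_I^2N,\qquad\eta\mapsto\int_\Omega\chi_I^2X^i\partial_ix_I
\label{span}
\end{equation}
span $\mathfrak s^*$. This can be done by induction. Suppose that a nonzero $\eta\in\mathfrak s$ is annihilated by the functionals chosen so far. Since it cannot vanish on an open set, it is nonzero at some point outside the chosen balls. A small ball around that point, with a suitable coordinate, gives a functional that does not annihilate it. The process ends because $\mathfrak s$ has finite dimension.

The limit (\ref{avg}), summed over the balls, vanishes at $\alpha_I=1$, $\beta_I=\gamma_I=0$. Its derivatives there with respect to $\gamma_I$ and $\beta_I$ are, up to sign, the functionals (\ref{span}). This point is therefore a regular zero. By the implicit function theorem, a regular zero survives a small change in the coefficients of a quadratic map. Fixing a large $\omega$, we conclude that \emph{$Q$ has a regular zero $v_*$ on $\ker L$, for every $\Phi_0$ and every $\Omega$.}


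\section{The massless limit}
\label{sec6}


The regular zero allows us to solve any equation of the form
\begin{equation}
Q(u)+\ell(u)+c=0,\qquad u\in\ker L,
\label{alg}
\end{equation}
where $\ell$ is a continuous linear map and $c\in\mathfrak s^*$. Indeed, the substitution $u=v/\delta$ turns it into $Q(v)+\delta\ell(v)+\delta^2c=0$. For small $\delta>0$ this has a solution near $v_*$, at which the derivative is surjective.

Assume first that (\ref{conf}) holds. Write $z=v+w$, with $v\in\ker L$ and $w$ in the orthogonal complement, and project (\ref{constraint}) onto the range of $L$. The implicit function theorem solves the projected equation by a smooth map $w(v,m^2)$ with $w(v,0)=O(\|v\|^2)$. What remains of (\ref{constraint}) is its pairing with $\mathfrak s$. This is an equation $F(v,m^2)=0$, where $F$ is smooth and
\begin{equation}
F(v,m^2)=-m^2q+Q(v)+m^2\ell(v)+m^4c+O\big((\|v\|+m^2)^3\big)
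\end{equation}
for some $\ell$ and $c$.

With $v=mu$, the function
\begin{equation}
m^{-2}F(mu,m^2)=Q(u)-q+O(m)
\end{equation}
is smooth in $(u,m)$. At $m=0$ it has a zero with surjective derivative, by (\ref{alg}). This zero continues to small $m$, and gives an exact solution of (\ref{constraint}) with $z=O(m)$. If $q=0$ we use instead
\begin{equation}
m^{-4}F(m^2u,m^2)=Q(u)+\ell(u)+c+O(m^2),
\label{fast}
\end{equation}
and the same argument gives $z=O(m^2)$. In both cases the constraints hold on all of $\Sigma$.

When $q\neq0$ the rate $m$ cannot be improved. Choose $\eta\in\mathfrak s$ with $q(\eta)\neq0$. Consider any massive solution that has the data of $\Phi_0$ outside $\Omega$, and let $\delta$ be its $C^4$ distance from $\Phi_0$ on a neighborhood of $\overline\Omega$. For small $\delta$ we have, pointwise, $\mathcal C(z)=Lz+O(\delta^2)$ and $\mathcal J(z)=\mathcal J(0)+O(\delta)$. Integration by parts gives $\langle Lz,\eta\rangle=0$. Thus (\ref{constraint}) implies
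\begin{equation}
m^2|q(\eta)|\leq C(\delta^2+m^2\delta),
\end{equation}
so $\delta/m$ is bounded below as $m\to0$.

Finally, we drop the assumption (\ref{conf}) and consider a compact set $U$ with $\Sigma_U\neq\Sigma$. Choose $\Omega$ strictly containing $\Sigma_U$, and a test function $\chi$ in $\Omega$ that equals one near $\Sigma_U$. No nonzero element of $\mathfrak s$ vanishes on the open set $\Omega\setminus\Sigma_U$. Hence there is a test field $j$ supported in this set such that $\chi\mathcal J(0)+j$ annihilates $\mathfrak s$.

The results of Sects.~\ref{sec4} and \ref{sec5} on $L$ and $Q$ do not involve $\mathcal J$. We can therefore apply (\ref{fast}) to the equation
\begin{equation}
\mathcal C(z)=m^2\big(\chi\mathcal J(z)+j\big).
\end{equation}
Its solution $z=O(m^2)$ satisfies the true constraints near $\Sigma_U$.

Combining these constructions with (\ref{stab}), we arrive at our main result.

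\medskip
\noindent\textbf{Theorem.} \emph{Let $\Phi_0$ be a smooth globally hyperbolic solution of the massless theory, $U$ a compact set of spacetime, and $r\geq4$ an integer. The following statements hold for all sufficiently small $m>0$, with positive constants $C$ and $C'$ independent of $m$.}
\begin{enumerate}
\item[(a)] \emph{If $\Sigma_U\neq\Sigma$, in particular if $\Sigma$ is not compact, there is an exact MCG solution near $U$ with $\|\Phi_m-\Phi_0\|_{C^r(U)}\leq Cm^2$.}
\item[(b)] \emph{If $\Omega$ satisfies (\ref{conf}), in particular if $\Omega=\Sigma$ is compact, there is an exact MCG solution near $\Sigma\cup U$ that has the data of $\Phi_0$ outside $\Omega$ and obeys $\|\Phi_m-\Phi_0\|_{C^r(U)}\leq Cm$. If the charges (\ref{charge}) of all symmetries vanish, $Cm$ can be replaced by $Cm^2$.}
\item[(c)] \emph{In the setting of (b), suppose that some charge is nonzero and that $U$ is a neighborhood of $\overline\Omega$. Then every MCG solution with the data of $\Phi_0$ outside $\Omega$ obeys $\|\Phi_m-\Phi_0\|_{C^4(U)}\geq C'm$.}
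\end{enumerate}
\medskip

If $\Sigma_U=\Sigma$, then $\Sigma$ is compact, so one of (a) and (b) always applies. Hence, among smooth globally hyperbolic configurations, the limits of MCG solutions on compact regions are exactly the solutions of the massless theory. No massless solution is lost, and in the limit the dilaton exerts no force on the metric $g$ or on matter. This is the nonlinear form of the absence of the vDVZ discontinuity. Since (c) holds for every solution, the slow rate cannot be removed by a choice of gauge.


\section{The dilaton waves and Einstein-Weyl gravity}
\label{sec7}


Take $\Lambda=0$, $\Psi_0=0$, a flat metric $g_0$, and $\varphi_0=1+\sigma$ with $\Box\sigma=0$. This is an exact massless solution. Up to normalization, $\sigma$ is the scalar mode that decouples in \cite{Faria2}. Let $\Sigma$ be a torus, or let $\Sigma=\mathbb R^3$ with the data of $\sigma$ supported in a ball $\Omega$. From (\ref{theta}),
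\begin{equation}
\Theta_{00}=3\dot\sigma^2+3|D\sigma|^2-\Delta\varphi_0^2,\qquad
q(\partial_t)=3\int_\Omega d^3x\,\big(\dot\sigma^2+|D\sigma|^2\big).
\end{equation}
The charge is positive unless $\sigma$ is constant. Thus an expansion in $m^2$ fails at first order, on the torus or with the exterior data fixed, although the field equations contain only $m^2$. Exact massive solutions nevertheless exist, and they approach the wave at the optimal rate $m$.

A symmetric ansatz can miss these solutions. For example, take $\varphi_0=1+t$ on the torus. A conformally flat vacuum solution with $m>0$ has $\Theta_{\mu\nu}=0$ by (\ref{field}), whereas $\Theta_{00}[\Phi_0]=3$. No family of vacuum Friedmann solutions therefore converges to $\Phi_0$. By (b), this apparent discontinuity disappears when general metrics are allowed.

The theorem also determines the massless limit of the vacuum Einstein-Weyl equation
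\begin{equation}
W_{\mu\nu}=m^2(G_{\mu\nu}+\Lambda g_{\mu\nu}).
\label{EW}
\end{equation}
Its trace gives $R=4\Lambda$, so every $C^4$ limit of solutions obeys $W_{\mu\nu}=0$ and $R=4\Lambda$. Conversely, a metric $g_0$ with these two properties is a massless solution with $\varphi_0=1$. Our proof holds unchanged when the matter fields are omitted, and it gives $\varphi_m>0$ on $U$ for small $m$. The metrics $\varphi_m^2g_m$ then solve (\ref{EW}) and converge to $g_0$.

Therefore \emph{a smooth globally hyperbolic metric is a limit of Einstein-Weyl solutions on every compact region if and only if it is Bach-flat and has $R=4\Lambda$.} For $\Lambda>0$, the limit $m\to0$ is the one in which the ghost becomes partially massless \cite{Buon}.


\section{Final remarks}
\label{sec8}


We have extended the continuity of MCG from the linearized theory on flat spacetime to all smooth globally hyperbolic solutions with Higgs and fermion matter. The only obstructions at first order in $m^2$ are the conformal Killing charges (\ref{charge}). They slow the convergence from $m^2$ to $m$, but never prevent it, because ghost waves can carry arbitrary energy and momentum.

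The limit theory is conformal gravity and not general relativity. The convergence is that of the fields $g,\varphi,S,\psi$, and we make no claim about the rescaled St\"uckelberg fields of \cite{HS,Buon}. Our constants depend on the compact region, so the stability of the solutions over infinite times is a separate question. We have also not used the point source of \cite{Faria2}. Its traceless part has the nonzero divergence $\frac14M\partial_\nu\delta^3(\mathbf x)$, so it cannot appear in (\ref{field}) by itself, and our theorem says nothing about the potential at the origin.


\appendix
\section{The MCG Cauchy problem}
\label{app}


We adapt the reduction of Noakes \cite{Noakes}, in which the Ricci tensor is an independent unknown, in a form that is regular at $m=0$. We use two standard facts.

First, consider a quasilinear symmetric hyperbolic system in three space dimensions, with smooth coefficients that depend smoothly on a parameter. It has a unique local solution for $H^s$ data with $s\geq3$. A smooth solution persists on a compact part of its domain of dependence under small changes of the data and the parameter, and the change of the solution in $H^{s-1}$ is bounded by a constant times these changes \cite{Kato}. Second, a linear symmetric hyperbolic system on a globally hyperbolic spacetime, with speeds not exceeding that of light, has unique global solutions that propagate causally \cite{Bar}.

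Let $\mathring\nabla$, $\mathring\Gamma$ and $R_0$ be the connection, the Christoffel symbols and the scalar curvature of $g_0$. We fix the coordinate and conformal gauges by requiring the vanishing of
\begin{equation}
H^\mu=g^{\alpha\beta}\big(\Gamma^\mu{}_{\alpha\beta}-\mathring\Gamma^\mu{}_{\alpha\beta}\big),\qquad\rho=R-R_0 .
\end{equation}
The reduced Ricci tensor is
\begin{equation}
Z_{\mu\nu}\equiv R_{\mu\nu}-\nabla_{(\mu}H_{\nu)}=-\tfrac12g^{\alpha\beta}\mathring\nabla_\alpha\mathring\nabla_\beta g_{\mu\nu}+\ldots,
\label{Z}
\end{equation}
where the dots contain at most first derivatives of $g$. Up to terms quadratic in the curvature, $W_{\mu\nu}$ equals $\Box R_{\mu\nu}-\frac16g_{\mu\nu}\Box R-\frac13\nabla_\mu\nabla_\nu R$. We replace $R$ by $R_0$ in (\ref{matter}), and we replace (\ref{field}) by
\begin{equation}
\mathcal E_{\mu\nu}-m^2J_{\mu\nu}=\mathcal N_{\mu\nu}\equiv\Box\nabla_{(\mu}H_{\nu)}-\tfrac16g_{\mu\nu}\Box\rho-\tfrac13\nabla_\mu\nabla_\nu\rho .
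\label{red}
\end{equation}

Equation (\ref{red}) gives $\Box Z_{\mu\nu}$ in terms of at most two derivatives of $g,\varphi,S$ and one derivative of $\psi$. We regard (\ref{Z}) as the equation for $g$, and we adjoin the first derivatives of the equations for $g,\varphi,S,\psi$. The result consists of wave equations, with principal part $g^{\alpha\beta}\partial_\alpha\partial_\beta$, for
\[
\big(g,\ \mathring\nabla g,\ Z,\ \varphi,\ \mathring\nabla\varphi,\ S,\ \mathring\nabla S\big),
\]
and Dirac equations for $(\psi,\mathring\nabla\psi)$. Their right sides contain only these unknowns and the first derivatives of the wave unknowns. In first order form this is a symmetric hyperbolic system. It depends polynomially on $m^2$, through lower order terms only, and $\Phi_0$ solves it at $m=0$. The adjoined unknowns remain equal to the corresponding derivatives, since the differences obey a linear homogeneous hyperbolic system with zero data.

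To obtain the data of this system, use Gaussian coordinates for $g_0$ and set $g_{00}=-1$, $g_{0i}=0$ on $\Sigma$. Then $h$ and $K$ give $g_{ij}$ and $\partial_tg_{ij}$, and $H=0$ gives $\partial_tg_{0\mu}$. Up to terms already determined, $E_{ij}$ is the traceless part of $-\frac14\partial_t^2g_{ij}$, and $R$ is $h^{ij}\partial_t^2g_{ij}$. Thus $E$ and $\rho=0$ give $\partial_t^2g_{ij}$, after which $\partial_tH=0$ gives $\partial_t^2g_{0\mu}$. In the same way, $Y$, $\partial_t\rho=0$ and $\partial_t^2H=0$ give $\partial_t^3g$. The missing time derivatives of $\varphi,S,\psi$ follow from their equations.

These data lie in $H^s$, depend smoothly on $z$, and reduce to those of $\Phi_0$ at $z=0$. The first fact above, the equations and the Sobolev inequality give a solution of the reduced system that obeys (\ref{stab}). If the data are given on all of $\Sigma$, local existence and uniqueness extend the solution to a neighborhood of $\Sigma\cup U$.

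It remains to show that $H$ and $\rho$ vanish. The reduced scalar equations differ from (\ref{matter}) by multiples of $\rho$. By the conformal and diffeomorphism identities, the trace and the divergence of the left side of (\ref{red}) are therefore multiples of $\rho$. Put $\varpi=\rho-\nabla\!\cdot H$. Commuting derivatives, we find
\begin{equation}
\mathcal N^\mu{}_\mu=-\Box\varpi,\qquad
\nabla^\mu\mathcal N_{\mu\nu}=\tfrac12\Box\Box H_\nu-\tfrac12\nabla_\nu\Box\varpi+\ldots,
\end{equation}
where the dots are linear in $H,\nabla H,\nabla^2H$ and $\nabla\rho$. It follows that
\begin{equation}
\begin{gathered}
\Box\varpi=\ast\varpi+\ast\nabla H,\\
\Box\Box H=\ast H+\ast\nabla H+\ast\nabla^2H+\ast\varpi+\ast\nabla\varpi .
\end{gathered}
\label{sub}
\end{equation}
This gives a linear homogeneous wave system for $(H,\nabla H,\Box H,\varpi)$.

By construction, $H$ and its first two derivatives vanish on $\Sigma$, and so do $\varpi$ and its first derivatives. The first equation of (\ref{sub}) then gives $\nabla_n^2\varpi=0$, that is, $\nabla_n^2\rho=-n^\mu\nabla_n^3H_\mu$. Inserting this into (\ref{red}), we obtain
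\begin{equation}
\mathcal E_{n\nu}-m^2J_{n\nu}=-\tfrac12\nabla_n^3H_\nu\quad\text{on }\Sigma .
\end{equation}
Wherever the constraints (\ref{constraint}) hold, all the data of (\ref{sub}) therefore vanish. Hence $H=0$ and $\rho=0$ in the domain of dependence, and the reduced solution solves (\ref{field}) and (\ref{matter}). This proves (\ref{stab}).

Finally, let $f_{\mu\nu}$ be a smooth retarded tensor on $\mathcal D$ that is symmetric, traceless and conserved. We linearize the reduced system about $\Phi_0$ at $m=0$ and add the source $f$, so that (\ref{red}) becomes $\mathcal E'[u]=f+\mathcal N'[u]$. By the second fact above, this system has a retarded solution $u$. The source drops out of the trace and the divergence, so the linearized $H$ and $\varpi$ obey (\ref{sub}). Being retarded, they vanish. Thus $\mathcal E'[u]=f$ and $\mathcal M'[u]=0$, which is the statement used in Sect.~\ref{sec4}.


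\end{document}
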